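\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{The Independence Theorem for group actions, by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C45; Secondary 03C10, 03C60}
\thanks{\textit{Key words and phrases}. model companions, group actions, Independence Theorem, simple theories.}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tp}{tp}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\ov}[1]{\overline{#1}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{theorem}{Theorem}[section]
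\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We give a short proof of Hoffmann's Independence Theorem for existentially
closed substructures of a stable structure with an action of a group $G$,
under his assumption that algebraic closures split. We put three copies of the
monster model in free position and glue their actions, one group element at a
time.

The proof rests on three short lemmas about stationary types. It needs no
Galois theory, and no description of types or of algebraic closure in the
language with the action. Simplicity of the model companion follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
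In the Penrose triangle any two beams are joined in a sensible way, yet the
three joints cannot exist together. The Independence Theorem says that a theory
contains no such figure: if three objects are to be pairwise independent over
a model, then compatible prescriptions for the three pairs can be met at once.
By the work of Kim and Pillay \cite{KP}, this is usually the decisive step in
showing that a theory is simple.

Chatzidakis and Pillay \cite{CP} proved it for a stable theory with a generic
automorphism. Hoffmann \cite[Theorem 4.21]{Ho} extended their result to actions
of an arbitrary group $G$. The new difficulty is that an existentially closed
structure $\CC$ with a $G$-action need not be algebraically closed in the
ambient stable structure $\DD$, and the action need not extend to its algebraic
closure. Hoffmann therefore works with \emph{relative} algebraic closures. His
proof goes through
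\begin{itemize}
\item definable closedness of $\CC$ and a theory of regular extensions
\cite[Section 3]{Ho},
\item a description of algebraic closure in $\CC$ \cite[Corollary 4.12]{Ho},
\item a description of types in $\CC$ \cite[Fact 4.9]{Ho},
\item the extension property of the candidate independence relation
\cite[Proposition 4.16]{Ho},
\item regularity of a compositum of relative closures, obtained by an heir
argument followed by a descent.
\end{itemize}

A second route is the simplicity criterion of Blossier and Martin-Pizarro
\cite{BMP}. It has five hypotheses, which for group actions are verified by
quoting the first three items above and part of Hoffmann's main proof. The last
item reappears as \cite[Proposition 1.13]{BMP}. Recently Schilling \cite{Sch}
gave a framework for transferring $n$-amalgamation between theories. It too
rests on a list of hypotheses, and for bounded PAC structures it uses
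stationarity over relatively algebraically closed sets.

\subsection{Summary of results}
We prove Hoffmann's theorem (Theorem \ref{main}) without any of the five items.
Three observations make this possible.

First, we amalgamate whole copies of $\CC$. Model completeness then shows that
the prescribed types survive, so we never need to know what types or algebraic
closures in $\CC$ look like.

Second, the group law holds automatically on a union of invariant sets. So we
may treat each $g\in G$ separately and lift it to the \emph{full} algebraic
closures, although the lifts need not form an action. Splitting is used once,
to see that the lifts agree. There is nothing to descend afterwards.

Third, only two of the base sets which then occur may fail to be algebraically
closed. Over both, the relevant type is finitely satisfiable in the base
itself, and such a type is always stationary. This replaces regular extensions.
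The whole argument is as follows.
$$\xymatrix@C=2pc{
\txt{finite satisfiability\\ gives stationarity\\ (Lemmas \ref{stat} and \ref{corner})}
\ar@{=>}[r] &
\txt{the three actions glue\\ (Lemma \ref{glue}\\ and splitting)}
\ar@{=>}[r] &
\txt{Independence\\ Theorem\\ (Theorem \ref{main})}}$$
For completeness we also deduce simplicity (Theorem \ref{simple}, which is
\cite[Theorem 4.22]{Ho}).

Our hypotheses are those used in \cite{Ho}. One of them, condition (E) below,
appears there as a fact about all theories. It is in fact an assumption, and
Example \ref{involution} shows that the theorem is false without it.

\subsection{Credits}
The lemmas of Section \ref{sec:stable} are variants of known arguments; our
contribution is the way the proof is reduced to them. Lemma \ref{glue} is
standard, see \cite[Lemme 1.2]{BMP}. Lemma \ref{stat} is folklore, and contains
the coheir lemma of \cite{Po} and \cite[Lemme 1.12]{BMP}. Lemma \ref{corner} is
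the computation behind the claim in the proof of \cite[Theorem 3.7]{CP} and
behind \cite[Proposition 1.6]{dPKM}. We phrase it in the manner of Shelah's
stable systems \cite[Chapter XII]{Sh}.

The link between uniqueness of amalgams in a stable theory and existence of
amalgams with an automorphism is due to Hrushovski \cite{Hr}. A splitting
condition is used to pass to full algebraic closures in \cite{Sch}.
Amalgamating whole models and then invoking model completeness is a device used
for derivation-like operators in \cite{Mo,LSM}.

\section{Prelude}
\subsection{Preliminaries and conventions}
Fix a language $\LL$, an $\LL$-theory $T$ and a group $G$. The language $\LL^G$
has an additional unary function symbol $\sigma_g$ for each $g\in G$. The
models of $T_G$ are the models of $T$ on which the $\sigma_g$ form an action of
$G$ by automorphisms. We write $T^{\mc}$ and $T_G^{\mc}$ for the model
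companions of $T$ and $T_G$. Throughout we assume:
\begin{itemize}
\item[(E)] every model of $(T_\forall)_G$ embeds in a model of $T_G$.
\end{itemize}

\begin{remark}
Condition (E) is the inclusion $(T_G)_\forall\subseteq(T_\forall)_G$ of
\cite[Fact 2.6]{Ho}, on which the amalgamations in that paper rely. It says
that $T_G^{\mc}$, when it exists, is also the model companion of
$(T_\forall)_G$. This is how Hoffmann defines $T_G^{\mc}$ when he restates the
theorem in \cite[Section 3.2]{Ho2}. The condition holds if $T$ is universal,
and if $T$ is the theory of fields.
\end{remark}

Let $\DD$ be a monster model of a stable $\LL$-theory with elimination of
quantifiers and of imaginaries. Unless we indicate otherwise, $\tp$, $\equiv$,
$\dcl$, $\ind$ and the term \emph{elementary map} refer to $\DD$. All subsets
of $\DD$ are small, and $\ov{X}$ is the algebraic closure of $X$ in $\DD$. We
write $XY$ for $X\cup Y$, and we enumerate a set when we speak of its type.
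We use only the following textbook facts (see \cite[Chapters 7 and 8]{TZ}).

\begin{fact}\label{basic}
\begin{enumerate}
\item Forking independence $\ind$ is invariant, symmetric, monotone and
transitive. It has finite character, local character and the extension
property. Moreover $X\ind_E Y$ if and only if $\ov{EX}\ind_{\ov{E}}\ov{EY}$.
\item Every type over an algebraically closed set is stationary, that is, it
has a unique non-forking extension to each larger set.
\item Suppose that a type over $W\supseteq E$ is finitely satisfiable in $E$.
Then it does not fork over $E$, and over each larger set it has an extension
which is finitely satisfiable in $E$.
\end{enumerate}
\end{fact}

\section{Gluing in the stable case}\label{sec:stable}
The group plays no role in this section.

\begin{lemma}\label{glue}
Let $E\subseteq X\cap Y$, $X\ind_E Y$, and let $\tp(X/E)$ be stationary. Let
$f$ and $h$ be elementary maps, defined on $X$ and $Y$ respectively, which
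agree on $E$. If $f(X)\ind_{f(E)}h(Y)$, then $f\cup h$ is a well-defined
elementary map. In particular, this holds if $f(X)=X$, $h(Y)=Y$ and $f(E)=E$.
\end{lemma}

\begin{proof}
Extend $h$ to an automorphism of $\DD$ and compose both maps with its inverse.
This reduces us to the case $h=\id_Y$. Now $X$ and $f(X)$ realize the same
stationary type over $E$, and both are independent from $Y$ over $E$. Hence
$f(X)\equiv_Y X$.
\end{proof}

\begin{definition}
For $E\subseteq X$ we write $E\leqslant_1 X$ if $\tp(X/E)$ is finitely
satisfiable in $E$.
\end{definition}

\begin{lemma}\label{stat}
If $E\leqslant_1 X$, then $\tp(X/E)$ is stationary. If moreover $E\subseteq W$
and $X\ind_E W$, then $\tp(X/W)$ is finitely satisfiable in $E$.
\end{lemma}

\begin{proof}
Extend $p=\tp(X/E)$ to a type $q$ over $\ov{E}$ which is finitely satisfiable
in $E$. Every $f\in\aut(\DD/E)$ fixes $q$, since no tuple from $E$ satisfies a
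formula of the form $\varphi(x,e)\wedge\neg\varphi(x,f(e))$. But $\aut(\DD/E)$
is transitive on the realizations of $p$, hence on the extensions of $p$ to
$\ov{E}$. So $q$ is the only such extension, and $p$ is stationary by
Fact \ref{basic}(2).

By Fact \ref{basic}(3), $p$ has a non-forking extension to $W$ which is
finitely satisfiable in $E$. By stationarity it is $\tp(X/W)$.
\end{proof}

\begin{lemma}\label{corner}
If $M\leqslant_1 A$, $M\subseteq B\cap C$ and $A\ind_M BC$, then
$$\ov{B}\cup\ov{C}\;\leqslant_1\;\ov{AB}\cup\ov{AC}.$$
\end{lemma}

\begin{proof}
Let $\varphi(y,z)$ be a formula over $\ov{B}\cup\ov{C}$ which holds of tuples
$u$ from $\ov{AB}$ and $v$ from $\ov{AC}$. Choose a tuple $a$ from $A$, a
formula $\beta(x,y)$ over $B$ and a formula $\gamma(x,z)$ over $C$ such that
$\beta(a,u)$ and $\gamma(a,v)$ hold, and such that $\beta$ and $\gamma$ have
finitely many solutions for \emph{every} value of $x$. (To get this, build a
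bound on the number of solutions into the formulas.) Then $a$ satisfies
$$\exists y\,\exists z\;\big(\beta(x,y)\wedge\gamma(x,z)\wedge\varphi(y,z)\big).$$
As $A\ind_M\ov{B}\cup\ov{C}$, Lemma \ref{stat} gives a tuple from $M$
satisfying the same formula. Its witnesses $y$ and $z$ lie in $\ov{B}$ and
$\ov{C}$, and they satisfy $\varphi$.
\end{proof}

\section{If the model companion exists}
\subsection{From gluing to the Independence Theorem}
Besides (E), we now fix the set-up of \cite[Section 4]{Ho}:
\begin{itemize}
\item $T^{\mc}$ exists and eliminates quantifiers, and $T_G^{\mc}$ exists,
\item $\CC\models T_G^{\mc}$ is $\kappa$-saturated and strongly
$\kappa$-homogeneous, for a large $\kappa$,
\item $\DD\models T^{\mc}$ is a monster model which contains $\CC$ as a small
$\LL$-substructure, and the theory of $\DD$ is stable and eliminates
imaginaries.
\end{itemize}
Subsets and tuples of $\CC$ are called small if their size is less than
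$\kappa$. The symbol $\preceq$ always refers to $\LL^G$. For small
$A,B,E\subseteq\CC$ put
$$A\ind^{\circ}_E B\quad\iff\quad GA\ind_{GE}GB,$$
where $GA$ is the union of the orbits of the elements of $A$.

\begin{definition}[{\cite[Definition 4.19]{Ho}}]
\emph{Algebraic closures split} if for all $M\preceq\CC$ and
$M\subseteq A\subseteq\CC$ we have
$\ov{A}=\dcl\big((\ov{A}\cap\CC)\cup\ov{M}\big)$.
\end{definition}

By a \emph{$G$-set} we mean a subset $W$ of $\DD$ with an action of $G$ by
elementary maps. By quantifier elimination, $\CC$ is a $G$-set. For
$f\in\aut(\DD)$ we give $f(W)$ the transported action, so that $f$ is
equivariant. The action on $W$ extends uniquely to the substructure
$\langle W\rangle$ generated by $W$, making it a model of $(T_\forall)_G$. So
by (E), $\langle W\rangle$ is an $\LL^G$-substructure of a model of
$T_G^{\mc}$.

\begin{theorem}[The Independence Theorem over a model]\label{main}
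Suppose that algebraic closures split, and let $M\preceq\CC$ be small. Let
$p_i(x_i)$, for $1\leqslant i\leqslant3$, and $p_{ij}(x_i,x_j)$, for
$1\leqslant i<j\leqslant3$, be complete $\LL^G$-types over $M$ in small tuples
of variables. Suppose that $p_{ij}\supseteq p_i\cup p_j$, and that
$c_j\ind^{\circ}_M c_i$ whenever $c_ic_j\models p_{ij}$. Then
$p_{12}\cup p_{13}\cup p_{23}$ extends to a complete $\LL^G$-type $p_{123}$
over $M$ such that $c_3\ind^{\circ}_M c_1c_2$ whenever
$c_1c_2c_3\models p_{123}$.
\end{theorem}

\begin{proof}
Since $M\preceq\CC$ and $\DD$ eliminates quantifiers, we have
$M\leqslant_1\CC$. Hence $M\leqslant_1 X$ whenever
$M\subseteq X\subseteq f(\CC)$ with $f\in\aut(\DD/M)$, and then $\tp(X/M)$ is
stationary by Lemma \ref{stat}.

\medskip\noindent
\textbf{Step 1: three copies of $\CC$.}
Let $a_i$ realize $p_i$ in $\CC$, and let $A_i=\ov{M\cup Ga_i}\cap\CC$, a
$G$-invariant subset of $\CC$. Choose $h_i\in\aut(\DD/M)$ so that the $G$-sets
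$B_i=h_i(A_i)$ are independent over $M$, and put $b_i=h_i(a_i)$. Splitting
gives $\ov{A_i}=\dcl(A_i\cup\ov{M})$, and therefore
\begin{equation}\label{split}
\ov{B_i}=\dcl(B_i\cup\ov{M}).
\end{equation}

Fix $i<j$. Choose an $\LL^G$-automorphism $s$ of $\CC$ over $M$ such that
$(a_i,s(a_j))\models p_{ij}$. Since $s(A_j)\subseteq\ov{M\cup Gs(a_j)}$, the
hypothesis on $p_{ij}$ gives $A_i\ind_M s(A_j)$. By Lemma \ref{glue}, the
equivariant maps
$$h_i\colon A_i\to B_i\qquad\text{and}\qquad h_js^{-1}\colon s(A_j)\to B_j$$
have a common extension $f\in\aut(\DD/M)$. Put $N_{ij}=f(\CC)$. This is a model
of $T_G^{\mc}$ which contains $B_i$ and $B_j$, its action extends theirs, and
$$M\preceq N_{ij},\qquad N_{ij}\models p_{ij}(b_i,b_j).$$
These properties persist if we move $N_{ij}$ by an automorphism of $\DD$ over
$B_iB_j$. Moving first $N_{23}$, then $N_{13}$, then $N_{12}$, we arrange that
$$N_{23}\ind_{B_2B_3}B_1,\qquad
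N_{13}\ind_{B_1B_3}N_{23},\qquad
N_{12}\ind_{B_1B_2}N_{13}N_{23}.$$

\medskip\noindent
\textbf{Step 2: gluing the actions.}

\smallskip\noindent
\textbf{Claim:} For each $g\in G$, the union of the maps by which $g$ acts on
$N_{12}$, $N_{13}$ and $N_{23}$ is a well-defined elementary map.

\smallskip\noindent
Proof of the claim: Extend $\sigma_g|_M$ to an elementary permutation $\tau$ of
$\ov{M}$. By Lemma \ref{glue} over $M$, some $\tau_{ij}\in\aut(\DD)$ extends
both $\tau$ and the action of $g$ on $N_{ij}$. It preserves each of
$\ov{B_i}$, $\ov{B_j}$, $\ov{B_iB_j}$ and $\ov{N_{ij}}$ setwise. Two of these
automorphisms which share an index $i$ agree on $B_i\cup\ov{M}$. So by
\eqref{split},
\begin{equation}\label{agree}
\tau_{12}=\tau_{13}\text{ on }\ov{B_1},\qquad
\tau_{12}=\tau_{23}\text{ on }\ov{B_2},\qquad
\tau_{13}=\tau_{23}\text{ on }\ov{B_3}.
\end{equation}

We now apply Lemma \ref{glue} once for each row of the table below. On
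$\ov{B_iB_j}$ and on $\ov{N_{ij}}$ we always use the map $\tau_{ij}$. From the
second row on, $X$ is the set $X\cup Y$ of the preceding row, so the map on $X$
is already known to be elementary.
$$\renewcommand{\arraystretch}{1.6}
\begin{array}{c|l|l|l|l}
 & X & Y & E & X\ind_E Y\text{ because}\\ \hline
1 & \ov{B_1B_2} & \ov{B_1B_3} & \ov{B_1} & B_2\ind_{B_1}B_3\\
2 & \ov{B_1B_2}\cup\ov{B_1B_3} & \ov{N_{23}} & \ov{B_2}\cup\ov{B_3}
  & N_{23}\ind_{B_2B_3}B_1\\
3 & \ov{B_1B_2}\cup\ov{B_1B_3}\cup\ov{N_{23}} & \ov{N_{13}} & \ov{B_1B_3}
  & N_{13}\ind_{B_1B_3}N_{23}\\
4 & \ov{B_1B_2}\cup\ov{N_{13}}\cup\ov{N_{23}} & \ov{N_{12}} & \ov{B_1B_2}
  & N_{12}\ind_{B_1B_2}N_{13}N_{23}
\end{array}$$
In each row the two maps are permutations of $X$ and of $Y$ which preserve $E$.
They agree on $E$: in rows 1 and 2 by \eqref{agree}, and in rows 3 and 4
because both restrict there to the same $\tau_{ij}$. The type $\tp(X/E)$ is
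stationary: in rows 1, 3 and 4 because $E$ is algebraically closed, and in
row 2 by Lemmas \ref{corner} and \ref{stat}, since $M\leqslant_1 B_1$ and
$B_1\ind_M B_2B_3$. The map produced by row 4 extends all three actions of $g$.
This proves the claim.

\medskip\noindent
\textbf{Step 3: reading off the type.}
By the claim, each $g$ acts on $W=N_{12}\cup N_{13}\cup N_{23}$ by an
elementary map. The group law holds on each $N_{ij}$, hence on $W$. So $W$ is a
$G$-set, and $\langle W\rangle$ is an $\LL^G$-substructure of some
$N\models T_G^{\mc}$. Model completeness gives $M\preceq N_{ij}\preceq N$.
Therefore
$$p_{123}=\tp^{N}_{\LL^G}(b_1b_2b_3/M)$$
is a complete type over $M$ which contains each $p_{ij}$.

Let $c_1c_2c_3$ realize $p_{123}$ in $\CC$. The tuples $(gc_i)_{g,i}$ and
$(gb_i)_{g,i}$ satisfy the same quantifier-free $\LL$-formulas over $M$, so
they have the same type over $M$ in $\DD$. Since $Gb_i\subseteq B_i$ and
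$B_3\ind_M B_1B_2$, we get $c_3\ind^{\circ}_M c_1c_2$.
\end{proof}

The next example explains why (E) has to be assumed.

\begin{example}[An involution]\label{involution}
Let $T$ be the theory of algebraically closed fields of characteristic $0$, and
let $G=\mathbb{Z}/2\mathbb{Z}$. By the Artin--Schreier theorem, a model of
$T_G$ either carries the trivial action, or is $R(\sqrt{-1})$ with conjugation,
for a real closed field $R$. The two kinds differ in the action on $\sqrt{-1}$,
so there are no embeddings between them. Model completeness of algebraically
closed and of real closed fields now shows that $T_G^{\mc}=T_G$.

Take $\CC=R(\sqrt{-1})$ of the second kind. It is algebraically closed, so
algebraic closures split, and all our assumptions except (E) hold. Given a
small $M\preceq\CC$, choose $r\in R$ above $M\cap R$, and $r'\in R$ above the
field generated by $M\cap R$ and $r$. Then $r$ and $r'$ have the same
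$\LL^G$-type over $M$, and $r\ind^{\circ}_M r'$. Let $q$ be the $\LL^G$-type of
$(r,r')$ over $M$. The types $q(x_1,x_2)$, $q(x_2,x_3)$ and $q(x_3,x_1)$
satisfy the hypotheses of Theorem \ref{main}, but together they imply
$x_1<x_2<x_3<x_1$.
\end{example}

\subsection{From the Independence Theorem to simplicity}
Nothing in this subsection is needed for Theorem \ref{main}.

\begin{fact}[{\cite[Theorem 4.2]{KP}}]\label{kp}
Let $\ind^{*}$ be a ternary relation on small subsets of a monster model of a
complete theory. Suppose that it is invariant, symmetric and transitive (in
both directions), has finite character, local character and the extension
property, and satisfies the Independence Theorem over models. Then the theory
is simple and $\ind^{*}$ is forking independence.
\end{fact}

\begin{theorem}\label{simple}
If algebraic closures split, then the $\LL^G$-theory of $\CC$ is simple, and
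$\ind^{\circ}$ is its forking independence.
\end{theorem}

\begin{proof}
We apply Fact \ref{kp}. The Independence Theorem is Theorem \ref{main}.
Invariance, symmetry, transitivity and finite character are inherited from
$\DD$. So is local character: for finite $a$ we have $Ga\ind_{E'}GB$ for some
$E'\subseteq GB$ of size at most $|\LL^G|+\aleph_0$, and $E'\subseteq GE$ for
some $E\subseteq B$ of no greater size.

For extension, let $a$, $E$ and $B$ be small in $\CC$. The action extends
uniquely to $K=\dcl(\CC)$, and it preserves $F=\ov{GE}\cap K$. If $e$ is a
finite tuple from $\ov{F}$, then the finite set of its conjugates over $K$ has
a code in $K\cap\ov{F}=F$, so $\tp(e/F)\vdash\tp(e/K)$. It follows that
$\tp(K/F)\vdash\tp(K/\ov{F})$, and so $\tp(K/F)$ is stationary.

Choose $f\in\aut(\DD/F)$ with $f(K)\ind_F K$. By Lemma \ref{glue}, the two
actions make $K\cup f(K)$ a $G$-set. As in Step 3, we obtain
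$N\models T_G^{\mc}$ with $\CC\preceq N$ and $f(\CC)\preceq N$. Let $a'$
realize $\tp^N_{\LL^G}(f(a)/EB)$ in $\CC$. Then $a'$ has the same $\LL^G$-type
over $E$ as $a$. Since $f(Ga)\ind_{GE}GB$, quantifier elimination gives
$a'\ind^{\circ}_E B$.
\end{proof}

\section{Postlude}
The proof of Theorem \ref{main} uses a little less than was assumed.
Elimination of imaginaries enters only through Fact \ref{basic}(2), so weak
elimination of imaginaries is enough (a similar weakening is made in
\cite{Sch}). Splitting is needed only over the given model $M$ and for the
three sets $M\cup Ga_i$.

Condition (E) is used only in Step 3, for one particular $G$-set.
Example \ref{involution} shows that something is needed there, which suggests
the following.

\begin{question}
For which pairs $(T,G)$ that fail (E) does the conclusion of
Theorem \ref{main} remain true?
\end{question}

\end{document}
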